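# Strong Normalization for Polymorphic Contexts with a Single β-Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contextual modal types describe open code by listing the types of its free variables. Murase, Nishiwaki, and Igarashi added quantification over such lists and showed that the resulting calculus $\lambda_{\forall[]}$ is strongly normalizing. Their proof uses Kripke-indexed reducibility candidates and three kinds of substitution.

This paper gives a simpler proof of the same theorem. We let one substitution instantiate a context variable and, at the same time, replace the series variables of that context by lists of terms. Once stages are erased, the three β-rules of $\lambda_{\forall[]}$ become a single rule. Normalization then follows from one head expansion lemma, with context variables ranging over arbitrary nonempty sets of strongly normalizing lists. The proof uses no Kripke worlds, neutral terms, or closure conditions, and it assumes neither subject reduction nor the normalization of another calculus.

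**Keywords:** Contextual modal types · Polymorphic contexts · Strong normalization · Orthogonality

## 1 Introduction

A typed metaprogram that manipulates open code must keep track of the variables on which the code depends. Contextual modal type theory [9] records them in the type: $[C\vdash T]$ classifies code of type $T$ whose free variables have the types listed in $C$. The calculus $\lambda_{\forall[]}$ of Murase, Nishiwaki, and Igarashi [8] can also abstract any number of segments of $C$, as in $\forall\gamma.\forall\delta.[\gamma,\iota,\delta\vdash\iota]$.

The central metatheorem of $\lambda_{\forall[]}$ is strong normalization of full β-reduction [8, Theorem 3]. For many modal calculi, this property follows by erasing the modality and appealing to a familiar typed λ-calculus [6]. Here, however, instantiating a context variable changes the number of variables that a quote binds. Murase et al. report that a translation into System F was not straightforward. They instead extend Girard's candidates [2] to explicit substitutions and index them by named contexts and stage transitions.

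*Our contributions.* We prove their theorem for the whole calculus, including open terms, impredicative instantiation, and reduction under every binder. The proof has three parts.

- We define a calculus $\lambda^\flat$ with one substitution operation and one β-rule. Term substitution and context substitution are both instances of that operation.
- We prove that $\lambda^\flat$ is strongly normalizing by testing terms against stacks of arguments, a technique due to Parigot [10] and Krivine [4]. No notion of reducibility candidate has to be defined or verified.
- We show that erasing stages turns each step of $\lambda_{\forall[]}$ into exactly one step of $\lambda^\flat$.

*Organization of the paper.* Section 2 explains the idea, and Section 3 recalls $\lambda_{\forall[]}$. Sections 4, 5, and 6 carry out the three parts above. Section 7 compares the proof with earlier work, and Section 8 concludes. The two routine lemmas about substitution are proved in the Appendix.

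## 2 Motivation

### 2.1 Substituting in One Pass

The following term moves the last variable of a piece of code to the front:

$$\Lambda\gamma.\,\lambda u^{[\gamma,\iota\vdash\iota]}.\,\mathbf{quo}\langle z:\iota,\ \mathbf x:\gamma\rangle\,\mathbf{unq}_1u[\mathbf x,z].$$

The *series variable* $\mathbf x$ stands for as many variables as $\gamma$ has entries. A reducibility proof has to instantiate $\gamma$, say by $S_1,S_2$, and then supply terms $N_1,N_2$ of those types. In [8], one generates names $y_1,y_2$, records that $\mathbf x$ has become $y_1,y_2$, and substitutes for these names in a second pass. The record must be carried through the definition of reducibility and the main induction.

We perform $\gamma:=(S_1,S_2)$ and $\mathbf x:=(N_1,N_2)$ simultaneously. Such substitutions are closed under composition, so no record is needed.

### 2.2 Testing with Arguments

A context variable is never a type. Every type therefore asks for a sequence of arguments and ends in a base type. We can describe it by the sequences of arguments that its terms must accept without diverging, and a context variable only has to say which lists may appear in those sequences. Any nonempty set of strongly normalizing lists will do.

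## 3 The Calculus $\lambda_{\forall[]}$

### 3.1 Syntax and Type System

The syntax of [8] is as follows, where $k\in\mathbb N$.

$$
\begin{array}{lrcl}
\text{Types}&S,T&::=&\iota\mid S\to T\mid[C\vdash T]\mid\forall\gamma.T\\
\text{Contexts}&C,D&::=&\bullet\mid C,T\mid C,\gamma\\
\text{Terms}&M,N&::=&x\mid\lambda x^T.M\mid MN\mid\mathbf{quo}\langle\Delta\rangle M\mid\mathbf{unq}_kM[\theta]\mid\Lambda\gamma.M\mid M@C\\
\text{Explicit substitutions}&\theta&::=&\bullet\mid\theta,M\mid\theta,\mathbf x\\
\text{Named contexts}&\Gamma,\Delta&::=&\bullet\mid\Gamma,x:T\mid\Gamma,\mathbf x:\gamma\mid\Gamma,\mathsf{lock}
\end{array}
$$

The variables of a named context are distinct. The named context of a quote has no lock, and we write it as $\vec x:C$. Let $\mathsf{head}(\Gamma)$ be the longest lock-free suffix of $\Gamma$. We write $k:\Gamma\lhd\Gamma'$ if $\Gamma'$ extends $\Gamma$ by a sequence containing exactly $k$ locks. The typing rules are:

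$$
\frac{x:T\in\mathsf{head}(\Gamma)}{\Gamma\vdash x:T}\qquad
\frac{\Gamma,x:S\vdash M:T}{\Gamma\vdash\lambda x^S.M:S\to T}\qquad
\frac{\Gamma\vdash M:S\to T\quad\Gamma\vdash N:S}{\Gamma\vdash MN:T}
$$

$$
\frac{\Gamma,\mathsf{lock},\vec x:C\vdash M:T}{\Gamma\vdash\mathbf{quo}\langle\vec x:C\rangle M:[C\vdash T]}\qquad
\frac{\Gamma\vdash M:[C\vdash T]\quad\Gamma'\vdash\theta:C\quad k:\Gamma\lhd\Gamma'}{\Gamma'\vdash\mathbf{unq}_kM[\theta]:T}
$$

$$
\frac{\Gamma\vdash M:T\quad\gamma\text{ not free in }\Gamma}{\Gamma\vdash\Lambda\gamma.M:\forall\gamma.T}\qquad
\frac{\Gamma\vdash M:\forall\gamma.T}{\Gamma\vdash M@C:T[\gamma:=C]}
$$

The judgment $\Gamma\vdash\theta:C$ is checked entry by entry. An entry $T$ of $C$ requires a term of type $T$, and an entry $\gamma$ requires a series variable with $\mathbf x:\gamma\in\mathsf{head}(\Gamma)$.

### 3.2 Binding and Reduction

Binding depends on stages, which we describe by weights on the syntax tree. The edge from $\mathbf{quo}\langle\Delta\rangle M$ to $M$ has weight $+1$. The edge from $\mathbf{unq}_jM[\theta]$ to $M$ has weight $-j$. All other edges have weight $0$.

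A downward path is *balanced* if its partial sums are nonnegative and its total is $0$. An *exit* of $M$ is an edge at which the sum along a path from the root of $M$ first becomes negative.

An abstraction $\lambda x^T.M$ or a quote $\mathbf{quo}\langle\vec x:C\rangle M$ binds those free occurrences of its variables that are reached from the root of $M$ by a balanced path. These are the level-0 occurrences of [8]. Terms are taken up to renaming of bound variables, and substitution avoids capture.

The relation $\to_\beta$ is the closure of the following rules under all constructors:

$$
\begin{aligned}
(\lambda x^S.M)N&\to_\beta M[x:=N]&&(\beta_1)\\
\mathbf{unq}_k(\mathbf{quo}\langle\vec x:C\rangle M)[\theta]&\to_\beta M[\mathsf{lock}_k,\vec x:=\theta]&&(\beta_2)\\
(\Lambda\gamma.M)@C&\to_\beta M[\gamma:=C;\bullet]&&(\beta_3)
\end{aligned}
$$

Rules $\beta_1$ and $\beta_2$ replace the bound occurrences by the corresponding arguments. Rule $\beta_2$ also changes the index $j$ at each exit of $M$ to $j+k-1$. Rule $\beta_3$ substitutes $C$ for $\gamma$ in annotations. In doing so, it replaces each declaration $\mathbf x:\gamma$ in a quote by $\vec y:C$ with $\vec y$ fresh, and it replaces the occurrences bound by that declaration with $\vec y$.

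*Remark.* These descriptions unfold the recursive definitions in [8]. We read the function $\mathsf{count}$ there as skipping variable entries, as its companion $\uparrow$ does. The decrement printed in those clauses of the arXiv version is a misprint, since it would make an identity substitution change indices.

## 4 A Calculus with a Single β-Rule

### 4.1 Syntax and Type System

The types of $\lambda^\flat$ are
$$T::=\iota\mid[C\vdash T]\mid\forall\gamma.T.$$
A *label* $A$ is a type or a context variable, and a context is a list of labels. As in the presentation of System F in [2], variables carry their labels, and there are infinitely many variables $x^A$ for each $A$. A series variable is simply a variable $x^\gamma$.

Expressions are formed by the following rules:

$$
\frac{}{x^A:A}\qquad
\frac{\vec x:C\quad M:T}{\lambda\vec x.M:[C\vdash T]}\qquad
\frac{M:[C\vdash T]\quad\theta:C}{M\cdot\theta:T}\qquad
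\frac{M:T}{\lambda\gamma.M:\forall\gamma.T}\qquad
\frac{M:\forall\gamma.T}{M\cdot C:T[\gamma:=C]}
$$

Here $\theta:C$ means that $\theta$ is a list of expressions whose labels form $C$, and $\vec x$ is a list of distinct variables. In $\lambda\gamma.M$, we require that $\gamma$ is not free in the label of any free variable of $M$. Binding is ordinary lexical binding, and every expression has a unique label. A *term* is an expression whose label is a type. We identify an expression with the corresponding one-element list.

A *pattern* $p$ is a list $\vec x$ or a context variable $\gamma$. An *argument* $e$ is a list $\theta$ or a context $C$. Thus every pattern is also an argument, and every expression has one of the forms
$$x,\qquad\lambda p.M,\qquad M\cdot e.$$

### 4.2 Substitution and Reduction

A *substitution* $s$ is a finite map that sends context variables to contexts and variables $x^A$ to lists of context $A[s]$. Here $A[s]$ is obtained by the usual replacement of context variables, with those outside the domain of $s$ left fixed. We always choose bound names that do not occur in the substitutions at hand.

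We next say when an argument $e$ *fits* a pattern $p$ under $s$, and define the extension $(s,p:=e)$.

- Any context $e$ fits $\gamma$. The extension sends $\gamma$ to $e$.
- A list $e$ fits $x_1^{A_1},\dots,x_n^{A_n}$ if its context is the concatenation $A_1[s],\dots,A_n[s]$. It then splits uniquely into consecutive blocks $\theta_i:A_i[s]$. The extension sends $x_i$ to $\theta_i$.

If $s$ is defined on the free variables of $\theta$, we define $\theta[s]$ by concatenating the results for the entries of $\theta$, where

$$x[s]=s(x),\qquad(M\cdot e)[s]=M[s]\cdot e[s],\qquad(\lambda p.M)[s]=\lambda q.\,M[s,p:=q].$$

In the last clause, $q$ is a fresh pattern that fits $p$ under $s$. It is unique up to renaming, but its length may differ from that of $p$. The result $\theta[s]$ depends only on the values of $s$ at the variables and context variables free in $\theta$, including those in labels.

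We write $\mathit{id}$ for the identity on the free variables under consideration, and $M[p:=e]$ for $M[\mathit{id},p:=e]$. The composite $st$ sends $\gamma$ to $\gamma[s][t]$ and $x$ to $x[s][t]$.

**Definition 1 (Reduction).** The relation $\to$ is the closure, under all constructors including lists, of
$$(\lambda p.M)\cdot e\to M[p:=e].$$

The familiar laws of the λ-calculus hold, by the inductions given in the Appendix.

**Lemma 1 (Substitution).**

1. If $\theta:C$, then $\theta[s]:C[s]$. The free variables of $\theta[s]$ are those of the lists $x[s]$ with $x$ free in $\theta$.
2. $\theta[\mathit{id}]=\theta$ and $\theta[s][t]=\theta[st]$.
3. If $e$ fits $p$ under $s$, then the redex $(\lambda p.M)[s]\cdot e$ contracts to $M[s,p:=e]$.

**Lemma 2 (Reduction).**

1. Reduction preserves well-formedness and labels, and it creates no free variables.
2. If $\theta\to\theta'$, then $\theta[s]\to\theta'[s]$.
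3. If $e\to e'$, then $M[p:=e]\to^*M[p:=e']$.

## 5 Tests and Strong Normalization

We abbreviate "strongly normalizing" to SN. A list is SN exactly when its entries are, and a context is always SN. A *stack* $\pi$ is a finite sequence of arguments, and $\varepsilon$ is the empty stack. We write $e\cdot\pi$ for the stack with $e$ added in front, and $M\cdot\pi$ for $M$ applied to the arguments of $\pi$ in order.

**Definition 2 (Argument Sets).** An *argument set* of context $C$ is a nonempty set of SN lists of context $C$. An *assignment* $\rho$ maps each context variable to an argument set. We write $T[\rho]$ and $C[\rho]$ for the result of replacing each $\gamma$ by the context of $\rho(\gamma)$.

**Definition 3 (Tests and Reducibility).** We define a set of stacks $\mathbf{Test}_T[\rho]$ and sets $\mathbf{Red}_T[\rho]$ and $\mathbf{Red}_C[\rho]$ by recursion on types and contexts, for all $\rho$ at once:

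$$
\begin{aligned}
\mathbf{Test}_\iota[\rho]&=\{\varepsilon\},\\
\mathbf{Test}_{[C\vdash T]}[\rho]&=\{\theta\cdot\pi\mid\theta\in\mathbf{Red}_C[\rho],\ \pi\in\mathbf{Test}_T[\rho]\},\\
\mathbf{Test}_{\forall\gamma.T}[\rho]&=\{D\cdot\pi\mid\pi\in\mathbf{Test}_T[\rho,\gamma\mapsto X]\text{ for some argument set }X\text{ of context }D\},\\[1ex]
\mathbf{Red}_T[\rho]&=\{M:T[\rho]\mid M\cdot\pi\text{ is an SN term for all }\pi\in\mathbf{Test}_T[\rho]\},\\
\mathbf{Red}_\gamma[\rho]&=\rho(\gamma),\\
\mathbf{Red}_{A_1,\dots,A_n}[\rho]&=\{(\theta_1,\dots,\theta_n)\mid\theta_i\in\mathbf{Red}_{A_i}[\rho]\text{ for each }i\}.
\end{aligned}
$$

The last clause concatenates lists, and it gives $\{\bullet\}$ when $n=0$. The recursion is well founded because argument sets are defined without reference to reducibility. Each set depends only on the values of $\rho$ at the free context variables of its subscript.

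**Lemma 3.**

1. $\mathbf{Test}_T[\rho]$ is a nonempty set of stacks of SN arguments, and every term of type $T[\rho]$ can be applied to each of them.
2. $\mathbf{Red}_T[\rho]$ consists of SN terms and contains every variable of type $T[\rho]$.
3. $\mathbf{Red}_C[\rho]$ is an argument set of context $C[\rho]$.

*Proof.* We use simultaneous induction on types and contexts. Part 1 follows from the defining clauses and parts 1 and 3 for the components. For nonemptiness at $\forall\gamma.T$, take $D=\bullet$ and $X=\{\bullet\}$.

Part 2 follows from part 1 at the same type. A test exists, so a reducible term is a subterm of an SN term. If $x$ is a variable and $\pi$ is a test, then $x\cdot\pi$ is SN, since all its reductions take place inside the arguments.

Part 3 follows from part 2 and the definition of an assignment, because argument sets are closed under concatenation. ∎

In particular, $\mathbf{Red}_C[\rho]$ may itself be assigned to a context variable.

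**Lemma 4.** Let $\rho'=(\rho,\gamma\mapsto\mathbf{Red}_C[\rho])$. Then $\mathbf{Test}_{T[\gamma:=C]}[\rho]=\mathbf{Test}_T[\rho']$ and $\mathbf{Red}_{D[\gamma:=C]}[\rho]=\mathbf{Red}_D[\rho']$.

*Proof.* We use simultaneous induction on $T$ and $D$, noting that $T[\gamma:=C][\rho]=T[\rho']$. At the label $\gamma$, both sides are $\mathbf{Red}_C[\rho]$. At another context variable $\delta$, both are $\rho(\delta)$. In every other case, the two sides are built in the same way from sets that are equal by induction. Under $\forall\delta$, we choose $\delta$ different from $\gamma$ and not free in $C$, so that changing $\rho(\delta)$ does not affect $\mathbf{Red}_C[\rho]$. ∎

The next lemma is the only analysis of redexes that the normalization argument needs.

**Lemma 5 (Head Expansion).** A term $(\lambda p.M)\cdot e\cdot\pi$ is SN if $e$ and $R=M[p:=e]\cdot\pi$ are SN.

*Proof.* We use lexicographic induction on $(R,e)$, ordering each component by $\to^+$, and show that every one-step reduct is SN. Contracting the head redex gives $R$. A step in $M$ or $\pi$ induces a step of $R$, by Lemma 2(2) in the case of $M$. A step in $e$ induces zero or more steps of $R$, by Lemma 2(3). In these cases the new pair is smaller, so the induction hypothesis applies. There are no other steps. ∎

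**Lemma 6 (Basic Lemma).** Let $\theta:C$. Suppose that $\gamma[s]=\gamma[\rho]$ for every $\gamma$, and that $x[s]\in\mathbf{Red}_A[\rho]$ for every $x^A$ free in $\theta$. Then $\theta[s]\in\mathbf{Red}_C[\rho]$.

*Proof.* We use induction on $\theta$, for all $s$ and $\rho$. By Lemma 1(1), $\theta[s]$ has context $C[\rho]$. Variables are covered by the assumption, and lists are treated entry by entry. Two cases remain.

*Case $M\cdot e$.* Let $\pi$ be a test for the type of $M\cdot e$ under $\rho$. Since $M[s]$ is reducible by induction, it suffices to show that $e[s]\cdot\pi$ is a test for the type of $M$.

- If $M:[D\vdash T]$, this holds because $e[s]\in\mathbf{Red}_D[\rho]$ by induction.
- If $M:\forall\gamma.T$ and $e=D$, take $X=\mathbf{Red}_D[\rho]$. By Lemma 3, it is an argument set of context $D[s]$. By Lemma 4, $\pi\in\mathbf{Test}_T[\rho,\gamma\mapsto X]$.

*Case $\lambda p.M$, where $M:T$.* Let $e\cdot\pi$ be a test for the type of $\lambda p.M$ under $\rho$. We choose $\rho'$ with $\pi\in\mathbf{Test}_T[\rho']$ as follows.

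- If $p=x_1^{A_1},\dots,x_n^{A_n}$, take $\rho'=\rho$. The $i$-th block of $e$ belongs to $\mathbf{Red}_{A_i}[\rho]$.
- If $p=\gamma$, take $\rho'=(\rho,\gamma\mapsto X)$, where $X$ witnesses that $e\cdot\pi$ is a test. The labels of the free variables of $M$ do not mention $\gamma$, so their interpretations are unchanged.

In both cases, $(s,p:=e)$ and $\rho'$ satisfy the assumptions for $M$. By induction, $M[s,p:=e]\cdot\pi$ is SN. By Lemma 3, $e$ is SN. Lemmas 1(3) and 5 now show that $(\lambda p.M)[s]\cdot e\cdot\pi$ is SN. ∎

**Theorem 1.** Every term of $\lambda^\flat$ is SN.

*Proof.* Let $\rho(\gamma)$ be the set of all variables labelled $\gamma$. Then $A[\rho]=A$ for every $A$. Every $x^A$ belongs to $\mathbf{Red}_A[\rho]$, by this choice or by Lemma 3(2). For $M:T$, Lemma 6 with $s=\mathit{id}$ gives $M\in\mathbf{Red}_T[\rho]$, so $M$ is SN by Lemma 3(2). ∎

## 6 Erasing Stages

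We now translate $\lambda_{\forall[]}$ into $\lambda^\flat$. On types and contexts, put $|S\to T|=[\,|S|\vdash|T|\,]$ and let $|\cdot|$ preserve the other constructors. This translation commutes with substitution for context variables.

Fix a named context $\Gamma$. To erase a term, first rename its bound variables, of all three sorts, apart from each other, from its free names, and from the names in $\Gamma$. Label each ordinary or series variable with the translation of its annotation, taken from its binder or from $\Gamma$. Then put

$$
\begin{aligned}
|\lambda x^S.M|&=\lambda x.|M|, & |MN|&=|M|\cdot|N|,\\
|\mathbf{quo}\langle\vec x:C\rangle M|&=\lambda\vec x.|M|, & |\mathbf{unq}_kM[\theta]|&=|M|\cdot|\theta|,\\
|\Lambda\gamma.M|&=\lambda\gamma.|M|, & |M@C|&=|M|\cdot|C|,
\end{aligned}
$$

and erase lists entry by entry. Call $M$ *erasable* if its free variables are declared in $\Gamma$ and $|M|$ is a well-formed term of $\lambda^\flat$.

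**Lemma 7 (Erasure).**

1. If $\Gamma\vdash M:T$, then $M$ is erasable and $|M|:|T|$.
2. If $M$ is erasable and $M\to_\beta N$, then $N$ is erasable and $|M|\to|N|$.

*Proof.* Part 1 is an induction on the derivation, in which each typing rule becomes the corresponding rule of Section 4.1. The side condition on $\Lambda\gamma$ implies the one on $\lambda\gamma$, because the free variables of the body are declared in the current named context.

For part 2, perform the step on a representative whose names have been chosen apart. We first check that no remaining occurrence changes its binder. In $N$, nested binders have different names, and these differ from the free names. It therefore suffices to show that the path from the body of a binder to each of its occurrences stays balanced.

Rule $\beta_3$ deletes two edges of weight $0$, changes no other weight, and puts the new variables at the positions of those they replace. For $\beta_1$ and $\beta_2$, let $B$ be the body of the contracted abstraction or quote.

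- A path that ends outside the redex or starts inside an argument is unchanged. So is a path that starts in $B$, since a balanced path contains no exit of $B$.
- A path from outside the redex into an argument has a balanced path inserted into it, namely the one from the root of $B$ to a replaced occurrence.
- A path from outside the redex into $B$ only loses edges of weight $0$ under $\beta_1$. Under $\beta_2$, let $h$ be its sum on reaching the redex. Its sum at the root of $B$ is $h-k+1\ge1$ and its total is $0$, so it passes an exit of $B$. After the step, its sums in $B$ before that exit are at least $h\ge0$. Deleting the edges of weights $-k$ and $+1$ adds $k-1$, and changing the exit index subtracts $k-1$. From the exit onward, the sums are as before.

Thus binding in $N$ is determined by names alone. With indices ignored, $\beta_1$, $\beta_2$, and $\beta_3$ are the instances $p=x$, $p=\vec x$, and $p=\gamma$ of Definition 1. In the first two, every block has length one, and the binders inside the body are merely renamed. In the third, replacing a declaration $\mathbf x:\gamma$ by $\vec y:C$ is the choice of the fresh pattern $q$ in the clause for abstractions. Hence $|M|\to|N|$, and $|N|$ is well formed by Lemma 2(1). ∎

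**Theorem 2 (Strong Normalization).** If $\Gamma\vdash M:T$ in $\lambda_{\forall[]}$, then there is no infinite $\to_\beta$-sequence starting from $M$.

*Proof.* By Lemma 7, such a sequence would erase to an infinite reduction of $|M|$, contradicting Theorem 1. ∎

The same follows for well-typed explicit substitutions, since they reduce entry by entry.

## 7 Related Work

*The Original Proof.* The calculus and Theorem 2 are due to Murase et al. [8], and theirs is the only earlier proof we know. It combines Girard's parametric reducibility [2] with the Kripke relations of Valliappan et al. [13]. Our proof is still a reducibility argument in the tradition of Tait [12] and Girard, and our Lemmas 4 and 6 correspond to their Lemmas 7 and 11. The table shows what has been removed, using the numbering of the arXiv version of [8].

| In [8] | Here |
|---|---|
| Term, context, and series substitutions, with name generators (Lemmas 3–5) | One substitution (Lemmas 1 and 2) |
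| Reducibility quantified over weakenings and stage transitions | Stages are removed once (Lemma 7) |
| Neutral terms, neutral explicit substitutions, and conditions CR0–CR3, verified at every type and context (Lemma 6) | Nonemptiness and SN (Lemma 3) |
| Three introduction lemmas, each an induction on reductions (Lemmas 8–10) | One head expansion lemma (Lemma 5) |
| Reducibility of substitutions relative to a series substitution (Definition 5) | The pointwise assumption of Lemma 6 |

Theorem 2 can replace the original in their proof of confluence by Newman's lemma. Their embedding of temporal types is independent of normalization, and we do not revisit it.

*Erasing Modalities.* Martini and Masini [6] prove normalization of modal calculi by translation into the simply typed λ-calculus. Murase and Maniwa [7] use the same strategy for a calculus that quantifies over scope names. Section 6 takes this idea from that line of work, but its target retains context variables and binders of varying length.

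*Orthogonality and Perpetuality.* Describing reducible terms by sequences of arguments goes back to Parigot's normalization proof for second-order classical natural deduction [10] and to Krivine's realizability [4]. Lengrand and Miquel [5] also use orthogonality to prove strong normalization. For the ordinary λ-calculus, Lemma 5 is the fundamental lemma of perpetuality [11]. Our contribution is the formulation of polymorphic contexts in Section 4, to which these techniques apply directly.

*Unifying Substitutions.* Hu and Pientka [3] simplify the theory of Kripke-style calculi by merging term substitutions with modal transformations. We merge them with context instantiation instead. Chen et al. [1] represent polymorphic contexts as binary trees, so that instantiating a leaf leaves the rest of the tree unchanged. We keep the flat contexts of [8], where concatenation is associative, and recover the blocks from their lengths.

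## 8 Conclusion

We have given a self-contained proof of strong normalization for $\lambda_{\forall[]}$. Allowing a substitution to send a variable to a list makes function application, unquotation, and context application instances of one rule. A single head expansion lemma then supports the whole reducibility argument, and the modal structure is needed only to check that erasure respects binding.

## A Proofs of the Substitution Laws

### A.1 Proof of Lemma 1

*Part 1.* We use induction on $\theta$. The claim about free variables holds because the new patterns are fresh. For typing, variables are covered by the definition of a substitution. Lists and applications to lists follow directly from the induction hypothesis. The remaining cases are as follows.

- For $M\cdot D$ with $M:\forall\gamma.T$, the result has type $T[s][\gamma:=D[s]]=T[\gamma:=D][s]$.
- For $\lambda\vec x.M:[D\vdash T]$, the fresh pattern has context $D[s]$ and the new body has type $T[s]$.
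- For $\lambda\gamma.M:\forall\gamma.T$, the result $\lambda\delta.M[s,\gamma:=\delta]$ has type $\forall\delta.T[s,\gamma:=\delta]=(\forall\gamma.T)[s]$. The side condition holds because the free variables of the new body come from the values of $s$, where $\delta$ does not occur.

*Parts 2 and 3.* The identity law follows by induction, since $\mathit{id}$ only renames bound variables. For composition, observe that

$$(s,p:=e)\,t=(st,\ p:=e[t]).\tag{1}$$

For $p=\gamma$, this is the definition of the composite. For $p=\vec x$, it holds because $t$ sends the $i$-th block of $e$ to a list of context $A_i[st]$, by part 1. That list is therefore the $i$-th block of $e[t]$.

We prove the composition law by induction on $\theta$. Only an abstraction $\lambda p.M$ needs an argument. Let $q$ be a fresh pattern fitting $p$ under $s$, let $e$ fit $q$ under $t$, and put $t'=(t,q:=e)$. The induction hypothesis for $M$ and (1) give

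$$M[s,p:=q][t']=M[st',\ p:=q[t']]=M[st,\ p:=e].\tag{2}$$

The second equality holds because $q[t']=e$ and, $q$ being fresh, $st'$ agrees with $st$ on everything free in $\lambda p.M$. Taking $e$ to be a fresh pattern in (2) gives $(\lambda p.M)[s][t]=(\lambda p.M)[st]$, which completes the induction. Taking $t=\mathit{id}$ in (2) gives part 3. ∎

### A.2 Proof of Lemma 2

*Part 1.* For a contraction at the root, apply Lemma 1(1) to $(\mathit{id},p:=e)$. The congruence cases follow by induction. The side condition on an enclosing $\lambda\gamma$ is preserved because no free variable is created.

*Part 2.* We use induction on the step. At the root, Lemma 1(3) shows that $(\lambda p.M)[s]\cdot e[s]$ contracts to $M[s,p:=e[s]]$. This equals $M[p:=e][s]$ by Lemma 1(2) and (1). Under an abstraction, apply the induction hypothesis with $(s,p:=q)$. For applications and lists, apply it with $s$.

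*Part 3.* Suppose that $s$ and $s'$ agree on context variables and that $x[s]\to^*x[s']$ for every $x$ free in $\theta$. Then $\theta[s]\to^*\theta[s']$, by induction on $\theta$, using the same fresh pattern on both sides at each abstraction. Apply this to $(\mathit{id},p:=e)$ and $(\mathit{id},p:=e')$. ∎
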